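\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Modules of all periods]
{Modules of all periods over a fixed local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, a commutative Gorenstein algebra of length twelve is
shown to have indecomposable modules of every period. Modules of all
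periods, and aperiodic modules with constant Betti numbers, are also
found over the very general complex graded Gorenstein algebra of socle
degree three and embedding dimension at least five.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

The familiar periodic resolutions of commutative algebra have period
one or two. Here a finitely generated module $M \neq 0$ over a
commutative noetherian local ring is said to have \emph{period $n$} if
$n$ is the least positive integer with
\[
  \Omega^n M \cong M,
\]
where $\Omega^n M$ is the $n$th syzygy in the minimal free resolution.

Eisenbud proved in \cite{Eisenbud} that over a complete intersection,
a minimal resolution with bounded Betti numbers eventually has period
at most two, and he conjectured the same for all local rings. Avramov
confirmed this in \cite[thm.\ 1.6]{Avramov} for rings of codepth at
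most three and Gorenstein rings of codepth at most four. Gasharov and
Peeva disproved it in \cite{GP} in the next cases. They constructed
algebras with Hilbert series $1+4t+3t^2$, and Gorenstein algebras with
Hilbert series $1+5t+5t^2+t^3$, whose relations involve a scalar
$\alpha$. Each comes with a module whose period is the multiplicative
order of $\alpha$, or which is aperiodic if that order is infinite.

In these examples the period is written into the equations of the
ring, and to get another period one takes another ring. So two weaker
forms of Eisenbud's conjecture survive them.

\smallskip
\noindent
(1) Are the periods of the modules over a \emph{fixed} local ring
bounded?

\smallskip
\noindent
(2) Does the conjecture hold for a \emph{sufficiently general} ring
with one of these Hilbert series?

\smallskip
The second question is reasonable because general short algebras are
well behaved in other respects. For instance, the general Gorenstein
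algebra of socle degree three and embedding dimension at least three
is Koszul by \cite{CRV}, and its modules have rational Poincar\'e
series by \cite{HS}; see \cite{AIS} for socle degree two. I know of no
earlier answer to either question.

This paper answers both in the negative. For question (1), theorem
\ref{thm:all} shows that over any field $k$, the Gorenstein algebra
\[
  G = \frac{k[x,y,z,a,b]}
  {(x^2,\, y^2,\, z^2,\, ab,\, az,\, bz,\, ay,\, bx,\,
    a^2-yz,\, b^2-xz)}
\]
has an indecomposable module of period $n$ for every $n \geq 1$. So
does the monomial algebra $G/(z)$. The embedding dimensions are five
and four, and by Avramov's theorem they cannot be lowered.

For question (2), corollary \ref{cor:very_general} shows that the very
general complex algebra with either Hilbert series has modules of all
periods, as well as aperiodic modules with constant Betti numbers. The
same is true of the corresponding algebras in each higher embedding
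dimension.

The method is to view $\Omega$ as a partially defined map on a space
of matrices, so that periodic modules become periodic points. This
point of view is known from non-commutative algebra, where Smith used
point modules in \cite{Smith} to study syzygies over the Koszul duals
of Sklyanin algebras. Over a commutative ring there is more structure,
because transposing a complex reverses its direction. An orbit which
contains two symmetric matrices must therefore close up. This is the
classical way of finding periodic orbits in reversible dynamics, see
\cite{Devaney}. Here it reduces periodicity to so few equations that
their solutions survive any small deformation of the ring.

The paper is organized as follows. Section \ref{sec:linear} sets up
the syzygy map on matrices of linear forms, and section
\ref{sec:family} computes it for a family of rings which includes $G$.
Section \ref{sec:all} answers question (1), and section
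\ref{sec:general} answers question (2). Section \ref{sec:tubes}
records a consequence for Auslander-Reiten quivers. The following
notation is used in all of them.

\begin{Setup}
\label{set:blanket}
Let $k$ be a field and $V = kx \oplus V'$ a vector space of finite
dimension $e$. By $\Lambda = \Lambda_F$ I denote a commutative graded
local algebra, with maximal ideal $\fm$, of one of two types.

\smallskip
\noindent
(S) $\Lambda = k \oplus V \oplus W$, where $\dim_k W = e-1$. The
product $V \times V \to W$ is a symmetric bilinear map $F$.

\smallskip
\noindent
(G) $\Lambda = k \oplus V \oplus V^* \oplus k$. The product $V \times
V \to V^*$ is $uv = F(u,v,-)$ for a symmetric trilinear form $F$, and
the product $V \times V^* \to k$ is evaluation.

\smallskip
In either case, $\BA$ is the affine space of all $F$. Isomorphisms of
modules are not required to respect gradings.
\end{Setup}

\begin{Remark}
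(i) For $F$ in a dense open subset of $\BA$, the algebra $\Lambda_F$
is generated by $V$.

\smallskip
\noindent
(ii) Each standard graded algebra with Hilbert series $1+et+(e-1)t^2$
has type (S).

\smallskip
\noindent
(iii) Algebras of type (G) are Gorenstein, and each standard graded
Gorenstein algebra with Hilbert series $1+et+et^2+t^3$ has type (G).
\end{Remark}

\section{Linear matrices}
\label{sec:linear}

\begin{Definition}
A \emph{linear matrix} is an $r \times r$ matrix $X$ with entries in
$V$. It is \emph{monic} if $X - x \cdot 1$ has entries in $V'$.
Multiplication by $X$ gives a $k$-linear map
\[
  \mu(X) : V^r \longrightarrow \Lambda_2^r,
\]
whose restriction to $(V')^r$ is denoted by $\mu'(X)$.

A monic matrix $X$ is \emph{admissible} if $\mu'(X)$ is injective and
there is a monic matrix $X^+$ with $XX^+ = 0$. An \emph{orbit} is a
sequence of admissible matrices $X_0, X_1, \ldots$ with $X_jX_{j+1} =
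0$ for all $j$.
\end{Definition}

\begin{Lemma}
\label{lem:admissible}
Let $X$ be monic, and suppose that $\mu'(X)$ is injective.
\begin{enumerate}
\item $X$ is admissible if and only if $\dim_k \Ker \mu(X) \geq r$. In
this case $X^+$ is unique and $\mu(X)$ has rank $r(e-1)$.
\item In type {\rm (S)}, the matrix $X$ is admissible.
\item In either type, if $YX = 0$ for a monic $Y$, then $X$ is
admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $\mu(X)$ injects into $V^r/(V')^r = k^r$, and $X^+$
exists precisely when this injection is onto. This proves (1), and (2)
follows by counting dimensions.

For (3) I may assume type (G). The bilinear form
\begin{equation}
\label{equ:form}
  V^r \times V^r \longrightarrow \Lambda_3 = k, \qquad
  (v,w) \longmapsto v^{\tr} X w
\end{equation}
has right kernel $\Ker \mu(X)$ and left kernel $\Ker \mu(X^{\tr})$, so
these have the same dimension. Since $X^{\tr}Y^{\tr} = 0$, the left
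kernel contains the $r$ independent columns of $Y^{\tr}$. Now use (1).
\end{proof}

\begin{Lemma}
\label{lem:resolution}
Let $X_0, X_1, \ldots$ be an orbit, and put $M = \Coker X_0$.
\begin{enumerate}
\item The minimal free resolution of $M$ is
\[
  \cdots \longrightarrow \Lambda^r \xrightarrow{\;X_1\;} \Lambda^r
  \xrightarrow{\;X_0\;} \Lambda^r.
\]
\item $\Omega^i M \cong \Omega^j M$ if and only if $gX_j = X_i g$ for
some $g \in \operatorname{GL}_r(k)$.
\item If the only matrices over $k$ which commute with $X_0$ are the
scalars, then $M$ is indecomposable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Consider $X_j$ as a $k$-linear endomorphism of $\Lambda^r$. It has
rank $r$ from degree zero to degree one because it is monic, and rank
$r(e-1)$ from degree one to degree two by lemma \ref{lem:admissible}.
In type (G) it has rank $r$ from degree two to degree three: if $x^*
\in V^*$ is one on $x$ and zero on $V'$, then $X_j(x^*c) = c$ for $c
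\in k^r$. So in both types the total rank is $\frac{1}{2}\dim_k
\Lambda^r$. Hence the complex is exact, and it is minimal since the
entries lie in $\fm$.

(2) and (3). By (1), $\Omega^j M \cong \Coker X_j$. A homomorphism
$\Coker X_j \to \Coker X_i$ lifts to matrices $U$, $U'$ over $\Lambda$
with $UX_j = X_iU'$. Their constant terms satisfy $gX_j = X_ig'$, and
comparing coefficients of $x$ gives $g = g'$. The matrix $g$ is the
map induced modulo $\fm$, so it is invertible if the homomorphism is.
This gives one implication of (2), and the other is clear.

Under the hypothesis of (3), each endomorphism of $M$ acts on $M/\fm
M$ as a scalar. By Nakayama's lemma the only idempotents are then $0$
and $1$.
\end{proof}

The next lemma is the reversibility principle mentioned in the
introduction.

\begin{Lemma}
\label{lem:reflection}
Let $n \geq 1$, and let $X_0, \ldots, X_n$ be monic matrices with
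$X_jX_{j+1} = 0$ for $j < n$, such that all the $\mu'(X_j)$ and
$\mu'(X_j^{\tr})$ are injective. Suppose that $X_0$ is symmetric, and
that $X_nT$ is symmetric for some $T \in \operatorname{GL}_r(k)$. Then
the sequence extends to an orbit with $X_{2n} = TX_0T^{-1}$.
\end{Lemma}

\begin{proof}
The coefficient of $x$ in $X_nT$ is $T$, so $T$ is symmetric and $X_n
= TX_n^{\tr}T^{-1}$. It is therefore consistent to set
\[
  X_{n+j} = TX_{n-j}^{\tr}T^{-1} \quad \mbox{for } 0 \leq j \leq n.
\]
Since $\Lambda$ is commutative, for $j < n$ this gives
\[
  X_{n+j}X_{n+j+1} = T(X_{n-j-1}X_{n-j})^{\tr}T^{-1} = 0.
\]
Also $X_{2n} = TX_0T^{-1}$, so the sequence can be continued by
$X_{j+2n} = TX_jT^{-1}$. Conjugation by $T$ preserves monicity and
injectivity of $\mu'$, so all the terms are admissible.
\end{proof}

\section{A family of rings}
\label{sec:family}

\begin{Setup}
\label{set:family}
Let $m \geq 2$, and choose non-zero pairs $(\alpha_i,\beta_i) \in k^2$
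for $1 \leq i \leq m$. Let $V$ have basis $x, y, z, a_1, \ldots, a_m$,
and let $V'$ be spanned by the basis vectors other than $x$. Define a
symmetric trilinear form by
\[
  F(x,y,z) = 1, \qquad F(x,a_i,a_i) = \alpha_i, \qquad
  F(y,a_i,a_i) = \beta_i,
\]
letting it vanish on the triples of basis vectors which are not
permutations of these. In the resulting algebra of type (G), the
products of basis vectors of $V$ are
\begin{gather*}
  xy = z^*, \qquad xz = y^*, \qquad yz = x^*, \\
  xa_i = \alpha_i a_i^*, \qquad ya_i = \beta_i a_i^*, \qquad
  a_i^2 = \alpha_i x^* + \beta_i y^*,
\end{gather*}
where stars indicate the dual basis, and all the others are zero.

The ideal $(z)$ is spanned by $z$, $x^*$, $y^*$ and the socle. So the
quotient by $(z)$ is an algebra of type (S), with $e = m+2$.

In this section $\Lambda$ is one of these two algebras. In type (S),
terms involving $z$ are to be omitted.
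\end{Setup}

\begin{Proposition}
\label{prp:family}
Let
\[
  X = x \cdot 1 + yQ + zD + \sum_i a_iA_i,
\]
where $Q$, $D$ and the $A_i$ are $r \times r$ matrices over $k$, and
suppose that all the matrices
\[
  L_i = \alpha_i + \beta_iQ, \qquad K_i = \alpha_i - \beta_iQ
\]
are invertible. Then $\mu'(X)$ and $\mu'(X^{\tr})$ are injective. In
type {\rm (S)} the matrix $X$ is admissible, and in type {\rm (G)} it
is admissible if and only if
\begin{equation}
\label{equ:Sylvester}
  QD + DQ = - \sum_i K_i A_i L_i^{-1} A_i K_i.
\end{equation}
If $X$ is admissible, then it is the first term of an orbit, and the
coefficients of $X^+$ are
\begin{equation}
\label{equ:step}
  Q^+ = -Q, \qquad A_i^+ = -L_i^{-1}A_iK_i, \qquad
  D^+ = -D - \sum_i \beta_i A_iA_i^+.
\end{equation}
\end{Proposition}

\begin{proof}
Let $Y = xP' + yQ' + zD' + \sum_i a_iA_i'$ have $r$ rows and any
number of columns. The coefficients of $z^*$, $a_i^*$, $y^*$ and $x^*$
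in the equation $XY = 0$ are
\begin{align*}
  Q' + QP' &= 0, \\
  L_iA_i' + A_i(\alpha_iP' + \beta_iQ') &= 0, \\
  D' + DP' + \textstyle\sum_i \beta_iA_iA_i' &= 0, \\
  QD' + DQ' + \textstyle\sum_i \alpha_iA_iA_i' &= 0.
\end{align*}
In type (S) only the first two lines are present. If $P' = 0$, then
the equations successively give $Q' = 0$, $A_i' = 0$ and $D' = 0$. So
$\mu'(X)$ is injective, and the same argument applies to $X^{\tr}$.

If $P' = 1$, then the first three lines are equivalent to
\eqref{equ:step}. Substituting in the fourth gives $QD + DQ = \sum_i
K_iA_iA_i^+$, which is \eqref{equ:Sylvester}.

Finally, passing from $X$ to $X^+$ interchanges $L_i$ and $K_i$. So
$\mu'(X^+)$ is injective, and $X^+$ is admissible by lemma
\ref{lem:admissible}(3). Iterating gives an orbit.
\end{proof}

\begin{Example}
\label{exa:G}
Take $m = 2$, $(\alpha_1,\beta_1) = (1,0)$ and $(\alpha_2,\beta_2) =
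(0,1)$, and write $a = a_1$, $b = a_2$. The algebra of type (G) is
generated by $V$ and satisfies the ten relations of the algebra $G$
from the introduction. Those relations show that $G$ is spanned by the
twelve elements
\[
  1, \quad x,\ y,\ z,\ a,\ b, \quad xy,\ xz,\ yz,\ xa,\ yb, \quad xyz.
\]
So the algebra of type (G) is $G$, and the algebra of type (S) is
\[
  G/(z) = k[x,y,a,b]/(x^2,\, y^2,\, a^2,\, b^2,\, ab,\, ay,\, bx).
\]
\end{Example}

\section{All periods}
\label{sec:all}

\begin{Theorem}
\label{thm:all}
Let $k$ be any field. For every $n \geq 1$, each of the algebras $G$
and $G/(z)$ has an indecomposable module of period $n$.
\end{Theorem}

\begin{proof}
Let $r = 2n$, index the standard basis vectors $v_i$ of $k^r$ by
$\BZ/2n$, and let $E_{ij}$ be the matrix units. Let $Q$ be the cyclic
shift $v_i \mapsto v_{i+1}$, and put
\[
  A = E_{01}, \qquad
  B = \begin{cases}
        E_{00} + E_{nn} & \mbox{if } n \geq 2, \\
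        0 & \mbox{if } n = 1.
      \end{cases}
\]
Consider
\[
  X_0 = x \cdot 1 + yQ + aA + bB.
\]
The matrices $L_i$ and $K_i$ of proposition \ref{prp:family} are $1$
and $\pm Q$, so they are invertible. Equation \eqref{equ:Sylvester}
reads
\[
  0 = -A^2 - QBQ^{-1}BQ.
\]
It holds because $A^2 = 0$ and $BQ^{-1}B = 0$; for the latter, note
that if $n \geq 2$ then neither $-1$ nor $n-1$ is congruent to $0$ or
$n$ modulo $2n$. So $X_0$ starts an orbit, and \eqref{equ:step} gives
\[
  X_j = x \cdot 1 + (-1)^j(yQ + aA) + bB_j, \qquad B_j = Q^{-j}BQ^j.
\]
No term in $z$ appears, since $B_jB_{j+1} = Q^{-j}(BQ^{-1}B)Q^{j+1} =
0$.

Conjugation by the diagonal matrix $v_i \mapsto (-1)^iv_i$ changes the
signs of $Q$ and $A$, and fixes the diagonal matrix $B_j$. Hence $X_j$
is conjugate to
\[
  x \cdot 1 + yQ + aA + bB_j.
\]
Every matrix unit has the form $Q^iAQ^{\ell}$, so only the scalars
commute with both $Q$ and $A$. By lemma \ref{lem:resolution}, the
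module $M = \Coker X_0$ is indecomposable, and $\Omega^jM \cong M$ if
and only if $B_j = B$. This happens if and only if $n$ divides $j$.
\end{proof}

\section{General rings}
\label{sec:general}

The rings of section \ref{sec:family} are very special. In this
section I deform periodic modules from them to general rings.

\begin{Setup}
\label{set:general}
Let $k$ be algebraically closed of characteristic different from two.
Consider type (S) with $e \geq 4$ and $m = e-2$, or type (G) with $e
\geq 5$ and $m = e-3$, and give $V$ the basis from setup
\ref{set:family}. For $\theta \in k$, let $F_{\theta} \in \BA$ be the
point defined there by
\[
  (\alpha_1,\beta_1) = (1,0), \quad (\alpha_2,\beta_2) = (0,1), \quad
  (\alpha_i,\beta_i) = (1,\theta) \mbox{ for } i \geq 3.
\]
For $q \in k$, $t = (t_3, \ldots, t_m) \in k^{m-2}$ and a $2 \times 2$
matrix $D$ over $k$, put
\[
  Q = \begin{pmatrix} 1 & 0 \\ 0 & q \end{pmatrix}, \qquad
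  \sigma = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
\]
\[
  X(q,t,D) = x \cdot 1 + yQ + zD
  + \Big( a_1 + a_2 + \sum_{i \geq 3} t_ia_i \Big) \sigma.
\]
In type (S) there is no $D$.
\end{Setup}

\begin{Lemma}
\label{lem:special}
Suppose that $q \neq 0, \pm 1$, that $\theta^2 \neq 1$ and that
$\theta^2q^2 \neq 1$. Work over $\Lambda_{F_{\theta}}$, and fix $t$.
In type {\rm (G)} there is exactly one $D$ for which $X(q,t,D)$ is
admissible, and it is symmetric. With this $D$, and in either type,
$X_0 = X(q,t,D)$ starts an orbit with the following properties.
\begin{enumerate}
\item All the $\mu'(X_j^{\tr})$ are injective.
\item The coefficients of $y$, $a_1$, $a_2$ and $a_i$ for $i \geq 3$
in $X_j$ are
\[
  (-1)^jQ, \quad (-1)^j\sigma, \quad
  \begin{pmatrix} 0 & q^j \\ q^{-j} & 0 \end{pmatrix}, \quad
  t_ic_j \begin{pmatrix} 0 & \rho^j \\ 1 & 0 \end{pmatrix},
\]
where $c_j \neq 0$ and $\rho = (1-\theta^2q^2)/(1-\theta^2)$.
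\item Only the scalars commute with $X_0$. If $q^{j-i} \neq 1$, then
the only matrix $g$ over $k$ with $gX_j = X_ig$ is zero.
\item In type {\rm (G)}, $z \det X_j \neq 0$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The matrices $L_i$ and $K_i$ are invertible, so proposition
\ref{prp:family} applies. The operator $D \mapsto QD + DQ$ has
eigenvalues $2$, $2q$ and $1+q$, so it is invertible, and it commutes
with transposition. The right hand side of \eqref{equ:Sylvester} is
symmetric. This proves the claims about $D$, the existence of the
orbit, and (1).

Part (2) follows from \eqref{equ:step}, and only the last matrix needs
comment. With $\varepsilon = (-1)^j$, the step from $X_j$ to $X_{j+1}$
multiplies its upper right and lower left entries by
\[
  -\frac{1-\varepsilon\theta q}{1+\varepsilon\theta}
  \qquad \mbox{and} \qquad
  -\frac{1-\varepsilon\theta}{1+\varepsilon\theta q}.
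\]
These are non-zero, and their ratio is $\rho$.

For (3), suppose $gX_j = X_ig$. If $j-i$ is odd, then $Qg + gQ = 0$,
so $g = 0$. If $j-i$ is even, then $g$ commutes with $Q$ and $\sigma$,
so it is a scalar. The coefficient of $a_2$ then shows that $g = 0$
unless $q^j = q^i$.

For (4), the element $z$ annihilates $z$ and the $a_i$, so
\[
  z \det X_j = z(x + \varepsilon y)(x + \varepsilon qy)
  = \varepsilon(1+q)\,xyz \neq 0. \qedhere
\]
\end{proof}

\begin{Lemma}
\label{lem:families}
Let $Z$ be a variety, and let $F$ and $X$ depend regularly on a point
of $Z$, with $X$ admissible over $\Lambda_F$ at each point. Then $X^+$
is a regular function on $Z$, and it is admissible on an open subset
of $Z$.
\end{Lemma}

\begin{proof}
The columns of $X^+ - x \cdot 1$ solve linear systems with the
injective coefficient matrix $\mu'(X)$. Locally on $Z$ they are given
by Cramer's rule, applied to a non-zero maximal minor. By lemma
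\ref{lem:admissible}(3), $X^+$ is admissible precisely where
$\mu'(X^+)$ is injective.
\end{proof}

\begin{Theorem}
\label{thm:general}
Let $n \geq 2$ be an integer which is non-zero in $k$. For all $F$ in
a dense open subset of $\BA$, the algebra $\Lambda_F$ has an
indecomposable module of period $2n$ whose Betti numbers are all two.
\end{Theorem}

\begin{proof}
Put $\delta = 0$ in type (S) and $\delta = 3$ in type (G). Let $Z_0$
be the affine space of tuples $(F,q,t,D,T)$, where $D$ is symmetric
and $T$ is a $2 \times 2$ matrix with upper left entry $1$. Then
\[
  \dim Z_0 = \dim \BA + (m+2) + \delta.
\]
Write $X_0 = X(q,t,D)$, and let $\pi : Z_0 \to \BA$ be the projection.

Let $\zeta$ be a primitive $2n$th root of unity. Since $\zeta^2 \neq
1$, the expression $(1-\theta^2\zeta^2)/(1-\theta^2)$ is a
non-constant function of $\theta$. Fix $\theta$ so that it is defined,
non-zero, and not an $n$th root of unity. Let
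\[
  p = (F_{\theta}, \zeta, 0, D, 1) \in Z_0,
\]
with $D$ given by lemma \ref{lem:special}.

\smallskip
\noindent
\emph{Step 1: the equations.} Near $p$, admissibility of $X_0$ is
defined by $\delta$ equations. In type (S) it is an open condition by
lemma \ref{lem:admissible}(2). In type (G) the form \eqref{equ:form}
of $X_0$ is symmetric. At $p$ its radical is complementary to
$(V')^2$, so its restriction to $(V')^2$ is non-degenerate, and this
remains true near $p$. There $\mu'(X_0)$ is injective, and the radical
has dimension two if and only if the Schur complement of that
restriction vanishes. The Schur complement is a symmetric $2 \times 2$
matrix, so this is three equations. Let $Z_1$ be the resulting locally
closed set through $p$.

By lemma \ref{lem:families}, there is an open subset $Z_2$ of $Z_1$ on
which the iterates $X_{j+1} = X_j^+$ are regular functions for $j <
n$, and on which the following open conditions hold.
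\begin{enumerate}
\item[(a)] $X_0, \ldots, X_n$ are admissible, $\mu'(X_j^{\tr})$ is
injective for $j \leq n$, and $T$ is invertible.
\item[(b)] Only the scalars commute with $X_0$, and for $1 \leq j \leq
n$ the equation $gX_j = X_0g$ forces $g = 0$.
\item[(c)] In type (G), $z \det X_{n-1} \neq 0$.
\item[(d)] $q$ and the fixed $\theta$ satisfy the hypotheses of lemma
\ref{lem:special}, and $\rho^n \neq 1$.
\end{enumerate}
By lemma \ref{lem:special}, $Z_2$ can be taken to contain $p$.

Let $Z_3 \subseteq Z_2$ be the set where the coefficients of $x, y,
a_1, \ldots, a_m$ in $X_nT$ are symmetric. This is $m+2$ equations,
and they hold at $p$ by lemma \ref{lem:special}(2), because $\zeta^n =
\zeta^{-n}$. Let $Z$ be an irreducible component of $Z_3$ through $p$.
Krull's principal ideal theorem gives
\[
  \dim Z \geq \dim Z_0 - \delta - (m+2) = \dim \BA.
\]

\smallskip
\noindent
\emph{Step 2: $Z$ dominates $\BA$.} Consider a point of $Z_3$ over
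$F_{\theta}$. By (d), the matrix $X_n$ is given by lemma
\ref{lem:special}(2). Symmetry of $T$ and $QT$ makes $T$ diagonal, and
symmetry of $\sigma T$ then gives $T = 1$. The coefficient of $a_2$
gives $q^{2n} = 1$. The coefficient of $a_i$ for $i \geq 3$ gives
$t_i(\rho^n - 1) = 0$, so $t = 0$. Finally, $D$ is determined by $q$
and $t$.

So the fibre of $Z$ over $F_{\theta}$ is finite and non-empty. By the
theorem on fibre dimensions, the closure of $\pi(Z)$ has dimension
$\dim Z \geq \dim \BA$. Hence $\pi(Z)$ contains a dense open subset of
$\BA$.

\smallskip
\noindent
\emph{Step 3: $X_nT$ is symmetric on $Z$.} In type (S) this is the
definition of $Z_3$. In type (G) the coefficient of $z$ remains. Put
$Y = X_nT$. Then
\[
  Y - Y^{\tr} = \lambda z J, \qquad
  J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix},
\]
for some $\lambda \in k$. Now $X_{n-1}Y = 0$, and transposing gives
$Y^{\tr}X_{n-1}^{\tr} = 0$. Therefore
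\[
  0 = X_{n-1}(Y - Y^{\tr})X_{n-1}^{\tr}
    = \lambda\,(z \det X_{n-1})\,J,
\]
and (c) gives $\lambda = 0$.

\smallskip
At each point of $Z$, lemma \ref{lem:reflection} now applies, and by
lemma \ref{lem:resolution} the module $M = \Coker X_0$ satisfies
$\Omega^{2n}M \cong M$ and has all Betti numbers equal to two. By (b)
it is indecomposable and its period exceeds $n$. The period divides
$2n$, so it is $2n$.
\end{proof}

When $k$ is uncountable, a statement is said to hold for \emph{very
general} $F$ if it holds outside a countable union of proper closed
subsets of $\BA$.

\begin{Proposition}
\label{prp:aperiodic}
Let $k$ be uncountable. For very general $F$, the algebra $\Lambda_F$
has a module whose Betti numbers are all two and whose syzygies are
pairwise non-isomorphic.
\end{Proposition}

\begin{proof}
Fix $q \neq 0$ which is not a root of unity, and take $\theta = 0$ and
$t = 0$. Consider the pairs $(F,D)$ with $D$ symmetric and $X_0 =
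X(q,0,D)$ admissible over $\Lambda_F$. Lemma \ref{lem:special} gives
exactly one such pair $p$ over $F_0$. As in step 1 above, the set of
pairs is defined near $p$ by $\delta$ equations in a space of
dimension $\dim \BA + \delta$. So an irreducible component $Z$ through
$p$ has dimension $\dim \BA$ and dominates $\BA$.

For $j \geq 1$, let $U_j \subseteq Z$ be the open set where $X_0,
\ldots, X_j$ are defined and admissible, and where $gX_j = X_ig$
forces $g = 0$ for each $i < j$. It contains $p$ by lemma
\ref{lem:special}(3). So $Z \setminus U_j$ has dimension less than
$\dim \BA$, and its image is not dense in $\BA$. A very general $F$ is
therefore the image of a point which lies in all the $U_j$, and lemma
\ref{lem:resolution} finishes the proof.
\end{proof}

\begin{Corollary}
\label{cor:very_general}
Let $k$ be uncountable and algebraically closed of characteristic
zero. Let $\Lambda$ be a very general algebra of type {\rm (S)} with
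$e \geq 4$, or of type {\rm (G)} with $e \geq 5$. Then $\Lambda$ has a
module of period $n$ for every $n \geq 1$. It also has a module with
constant Betti numbers whose resolution is not eventually periodic.
\end{Corollary}

\begin{proof}
The last claim is proposition \ref{prp:aperiodic}. By theorem
\ref{thm:general}, for each $n \geq 2$ there is an indecomposable $M$
of period $2n$ with all Betti numbers two. Put $N = M \oplus
\Omega^nM$. Then $\Omega^nN \cong N$.

Conversely, suppose $\Omega^jN \cong N$. By the Krull-Schmidt theorem,
$M$ is a direct summand of $\Omega^jM$ or of $\Omega^{j+n}M$. All
three modules have two generators, so $M$ is isomorphic to one of the
other two, and $n$ divides $j$. Thus $N$ has period $n$.

Finally, if $N$ has period two, then $N \oplus \Omega N$ has period
one.
\end{proof}

\begin{Remark}
(i) The Betti number two in theorem \ref{thm:general} is as small as
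possible. In a resolution with all Betti numbers one over an artinian
local ring, the differentials are elements $f_j$ with
$\operatorname{ann}(f_j) = (f_{j+1})$. Then $(f_j) \subseteq
(f_{j+2})$, and the two ideals have the same length, so the period is
at most two.

\smallskip
\noindent
(ii) The open set in theorem \ref{thm:general} depends on $n$. I do
not know whether a single dense open set serves for all $n$.
\end{Remark}

\section{Tubes}
\label{sec:tubes}

An algebra of type (G) is symmetric, so its Auslander-Reiten
translation is $\tau = \Omega^2$; see \cite[sec.\ IV.3]{ARS}. For a
connected self-injective algebra of infinite representation type, it
follows from \cite{HPR} that an indecomposable module of $\tau$-period
$n$ lies in a component of the stable Auslander-Reiten quiver of the
form $\BZ A_{\infty}/\langle \tau^n \rangle$. Such a component is
called a tube of rank $n$.

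\begin{Corollary}
Over any field, the stable Auslander-Reiten quiver of the twelve
dimensional algebra $G$ has tubes of every rank. That of a very
general algebra of type {\rm (G)} as in corollary
\ref{cor:very_general} has tubes of every rank $n \geq 2$.
\end{Corollary}

\begin{proof}
Theorems \ref{thm:all} and \ref{thm:general} give indecomposable
modules of period $2n$, and these have $\tau$-period $n$. Modules of
different periods are not isomorphic, so the algebras have infinite
representation type.
\end{proof}

\end{document}
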